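\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\gconst}{\mathsf g}
\title[A short proof for the Harborth constant]{A short proof of the
Gao--Thangadurai conjecture\\ for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\gconst(C_n^2)$ be the smallest cardinality that forces a subset of
$C_n\oplus C_n$ to have $n$ distinct elements adding up to zero. Gao and
Thangadurai conjectured that $\gconst(C_n^2)=2n+(-1)^n$ for $n\ge3$.
Wang and Yang recently confirmed this for all sufficiently large $n$ and
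classified the extremal sets. We give a short, self-contained proof of
both results, based on the orthogonality of characters. It applies to
every $n\ge2^{64}$.
\end{abstract}
\maketitle

\section{Introduction}

Write $C_n=\Z/n\Z$. Erd\H os, Ginzburg and Ziv \cite{egz} showed that
among $2n-1$ elements of $C_n$, repetitions allowed, one can always find
$n$ with sum zero. In $C_n^2=C_n\oplus C_n$ the corresponding number is
$4n-3$, as conjectured by Kemnitz \cite{kemnitz83} and proved by Reiher
\cite{reiher}.

The standard example showing that $4n-3$ is needed repeats four elements
many times, and fewer elements should be enough if they are distinct. This
version of the problem goes back to Harborth \cite{harborth}. The
\emph{Harborth constant} $\gconst(C_n^2)$ is the smallest $k$ for which
any $k$ distinct elements of $C_n^2$ include $n$ with sum zero. Kemnitz
\cite{kemnitz83} gave examples showing that $\gconst(C_n^2)\ge2n+(-1)^n$,
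and Gao and Thangadurai \cite{gt} proposed that these examples are optimal.

\begin{conjecture}
If $n\ge3$, then $\gconst(C_n^2)=2n+(-1)^n$.
\end{conjecture}

Gao and Thangadurai settled $n=4$ and all primes $n\ge67$. The primes
$n\ge47$, together with their extremal sets, were treated by Gao,
Geroldinger and Schmid \cite{ggs}. Recently Wang and Yang \cite{wy} proved
the conjecture for all sufficiently large $n$, and we refer to their paper
for the other known small cases. Their proof, the only earlier one we know
for general $n$, combines the Balog--Szemer\'edi--Gowers theorem, the
Pl\"unnecke--Ruzsa inequalities and the coset progressions of Green and
Ruzsa with theorems of Kneser, Reiher, Savchev and Chen, and others. It
applies when $n\ge2^{2^{2^{2^{1000}}}}$.

We prove the two theorems of \cite{wy} without any of these tools, and in
a wider range.

\begin{theorem}\label{main}
If $n\ge2^{64}$, then $\gconst(C_n^2)=2n-1$ for odd $n$ and
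$\gconst(C_n^2)=2n+1$ for even $n$.
\end{theorem}

The same argument identifies the extremal sets. Below, $\sigma(P)$ is the
sum of the elements of $P$. The three forms listed for odd $n$ in
\cite[Theorem~1.2]{wy} are the cases $|P|+|Q|=2,3,4$, since the map
$(x,y)\mapsto(x,1-y)$ interchanges the roles of $P$ and $Q$.

\begin{theorem}\label{inverse}
Let $n\ge2^{64}$. Up to translations and changes of basis, the sets
$A\subseteq C_n^2$ of size $\gconst(C_n^2)-1$ in which no $n$ distinct
elements have sum zero are exactly the following.

For even $n$, the only such set is $C_n\times\{0,1\}$.

For odd $n$, choose $P,Q\subseteq C_n$ with $|P|,|Q|\in\{1,2\}$ and take
\[
 \bigl((C_n\setminus P)\times\{0\}\bigr)\cup
 \bigl((C_n\setminus Q)\times\{1\}\bigr).
\]
If $|P|=2$, adjoin one point $(u,-1)$ with $\sigma(P)-u\in Q$.
If $|Q|=2$, adjoin one point $(v,2)$ with $\sigma(Q)-v\in P$.
\end{theorem}

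As in \cite{wy}, the main task is to show that a large set $A$ without an
$n$-point zero sum nearly fills a row of $C_n^2$. We reserve a few points
of $A$ so that their sums are almost invariant under translation by nearly
all the other points. These sums can then be detected only by characters
that are almost constant on the other points. Since $|A|\ge n$ and the
group has order $n^2$, Parseval's identity forces all such characters to be
powers of a single one. The problem thus becomes one-dimensional, and an
intermediate value argument produces the row.

Several ingredients have well-known antecedents. Enlarging a set of subset
sums step by step goes back to Erd\H os and Heilbronn \cite{eh}. Doing so
with disjoint pairs, and estimating the growth by characters, is the method
of Alon and Dubiner \cite{ad}; see also Pohoata and Zakharov \cite{pz}. A
greedy reservation of a similar kind occurs in Liu's recent work on
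zero-sum free sets \cite{liu}, and passing to a subgroup that remains
generated after a few deletions is a standard device for subset sums.
The count in Lemma~\ref{rankone} is in the spirit of Hal\'asz
\cite{halasz}, and Lemma~\ref{bohr} is a variant of Bogolyubov's argument
\cite{bog}. The weight count in Section~\ref{final} and the closing case
check are adapted from \cite[Section~4]{wy}.

\section{Notation and preliminary results}

For a subset $X$ of a finite abelian group, $\langle X\rangle$ is the
subgroup it generates, and
\[
 \Sigma_k(X)=\{\sigma(U):U\subseteq X,\ |U|=k\},\qquad \Sigma_0(X)=\{0\}.
\]
For $A\subseteq C_n^2$, the condition $0\notin\Sigma_n(A)$ is invariant
under changes of basis. It is also invariant under translations, because
$ng=0$ for all $g\in C_n^2$. In the terminology of \cite{wy}, once a basis
is fixed, a point $(x,y)$ has \emph{height} $y$ and lies on the
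\emph{primitive row} $C_n\times\{y\}$. We put
$A_y=\{x\in C_n:(x,y)\in A\}$.

Let $e(\theta)=\exp(2\pi i\theta)$. Then
\begin{equation}\label{chord}
 4|\theta|\le|e(\theta)-1|\le2\pi|\theta|\qquad(|\theta|\le1/2).
\end{equation}
We use the orthogonality relations for characters and the fact that a
character of a subgroup extends to the whole group. A character of $C_n^2$
of order $n$ is given by $(x,y)\mapsto e(y/n)$ in a suitable basis. Indeed,
it equals $e(f/n)$ for a surjective homomorphism $f:C_n^2\to C_n$. If
$f(g)=1$, then $C_n^2=\ker f\oplus\langle g\rangle$, and $\ker f\cong C_n$
by the structure theorem for finite abelian groups.

The following elementary estimate is all that we need about sums within a row.

\begin{lemma}\label{rowsums}
Let $X\subseteq C_n$ and $0<i<|X|$. Then $|\Sigma_i(X)|>|X|/2$.
If $|X|>n/2$, then also $|\Sigma_i(X)|\ge|X|-3$.
\end{lemma}
\begin{proof}
Passing to complements in $X$, we may assume that $i\le|X|/2$. Fixing $i-1$
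summands and varying the last gives $|X|-i+1>|X|/2$ sums.

The second bound is clear for $i=1$, so let $i\ge2$. Since $|X|>n/2$, the
set $X$ contains two consecutive residues $a,a+1$. List its other elements
in cyclic order as $z_1,z_2,\ldots$, and let $Z=\{z_2,z_4,\ldots\}$. No two
elements of $Z$ are consecutive residues, so
$|Z+\{a,a+1\}|=2|Z|\ge|X|-3$. There are at least $|X|/2-1\ge i-2$ elements
$z_j$ with $j$ odd. Adding $i-2$ of them translates $Z+\{a,a+1\}$ into
$\Sigma_i(X)$.
\end{proof}

\section{A nearly full primitive row}

In this section $n\ge2^{64}$ and
\[
 \delta=\frac1{24\sqrt n},\qquad L=\lceil\log_2(4n^2)\rceil,\qquad
 \tau=\frac{2L^2}{\delta}.
\]
Since $\tau L=O(\sqrt n\log^3n)$, we have
\begin{equation}\label{budget}
 \tau L\le n/25
\end{equation}
for large $n$. The remark at the end of the section checks that
$n\ge2^{64}$ is enough.

Let $Y\subseteq C_n^2$ be nonempty. A \emph{lift} on $Y$ is a function
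$h:Y\to\R$ for which there is a character $\chi_h$ of $\langle Y\rangle$,
necessarily unique, with
\[
 \chi_h(y)=e(h(y))\qquad(y\in Y).
\]
The lifts form an additive subgroup of $\R^Y$, and
$\chi_{h+h'}=\chi_h\chi_{h'}$. Put $\|h\|=\max_{y\in Y}|h(y)|$, and call
$h$ \emph{short} if $\|h\|\le\delta$. If $\chi_h$ has order $m$, then
$m\mid n$ and the values of $h$ lie in $\frac1m\Z$. In particular,
\begin{equation}\label{gap}
 \|h\|\ge1/m\ge1/n\qquad\text{if }h\ne0.
\end{equation}

We first show that the short lifts on a set of at least $n$ points lie on
one line. This is where it matters that the points are distinct.

\begin{lemma}\label{rankone}
Let $Y\subseteq C_n^2$ and $|Y|\ge n$. There is a short lift $h$ on $Y$
such that every short lift on $Y$ is an integer multiple of $h$.
If $h\ne0$, then $|\langle Y\rangle|>n^{3/2}$.
\end{lemma}
\begin{proof}
Put $K=\langle Y\rangle$, and let $M$ be the number of lifts $f$ with
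$\|f\|\le1/6$. These lifts give distinct characters, and each satisfies
$\operatorname{Re}\sum_{y\in Y}\chi_f(y)\ge|Y|/2$. Parseval's identity
$\sum_\chi|\sum_{y\in Y}\chi(y)|^2=|K||Y|$ therefore gives
\[
 M\le4|K|/|Y|\le4|K|/n\le4n.
\]
If two short lifts $f,f'$ were linearly independent over $\R$, the lifts
$if+jf'$ with integers $0\le i,j\le2\sqrt n$ would give $M>4n$. Hence all
short lifts lie on one line through the origin.

If $0$ is the only short lift, take $h=0$. Otherwise the lifts on this line
form a discrete group, hence an infinite cyclic one, and we take a
generator $h$. It is short because one of its nonzero multiples is short.
The lifts $ih$ with $0\le i\le4\sqrt n$ then give $M>4\sqrt n$, so
$|K|>n^{3/2}$.
\end{proof}

The lift $h$ in Lemma~\ref{rankone} is unique up to sign, and we call it
the \emph{basic lift} on $Y$. It controls every sum of $L$ sets that are
almost invariant under translation by the points of $Y$.

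\begin{lemma}\label{bohr}
Let $Y\subseteq C_n^2$ with $|Y|\ge n$, let $K=\langle Y\rangle$, and let
$h$ be the basic lift on $Y$. Suppose that $B_1,\ldots,B_L\subseteq K$ are
nonempty and
\begin{equation}\label{invariant}
 |B_i\cup(B_i+y)|\le(1+\delta)|B_i|\qquad(1\le i\le L,\ y\in Y).
\end{equation}
Then $B_1+\cdots+B_L\supseteq x_0+R$ for some $x_0\in K$, where
\[
 R=\{g\in K:\chi_h(g)=e(\theta)\text{ for some real }\theta
 \text{ with }|\theta|\le\|h\|\}.
\]
\end{lemma}
\begin{proof}
For a character $\chi$ of $K$ put
$\beta_i(\chi)=|B_i|^{-1}\sum_{b\in B_i}\chi(b)$, and let
$\beta=\beta_1\cdots\beta_L$. By orthogonality,
\[
 F(x)=\sum_\chi\beta(\chi)\chi(-x)
\]
is $|K|$ times the proportion of tuples in $B_1\times\cdots\times B_L$ with
sum $x$. Thus $F$ has mean $1$ on $K$, and we can choose $x_0$ with
$F(x_0)\ge1$. For $g\in R$ we have
\begin{equation}\label{variation}
 |F(x_0+g)-F(x_0)|\le\sum_{\chi\ne1}|\beta(\chi)|\,|\chi(g)-1|.
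\end{equation}
It suffices to show that the right side is less than $1$, for then
$F(x_0+g)>0$.

Suppose that $\chi$ does not come from a short lift. Then some $y\in Y$ has
$\chi(y)=e(\theta)$ with $\delta<|\theta|\le1/2$, so $|\chi(y)-1|>4\delta$
by \eqref{chord}. By \eqref{invariant}, the symmetric difference of $B_i$
and $B_i+y$ has at most $2\delta|B_i|$ elements. Comparing the sums of
$\chi$ over these two sets gives $|\chi(y)-1|\,|\beta_i(\chi)|\le2\delta$.
Hence $|\beta_i(\chi)|\le1/2$ for every $i$. All such characters together
contribute at most $n^2\cdot2^{-L}\cdot2\le1/2$ to \eqref{variation}.

Every other nontrivial character is $\chi_h^j$ for an integer $j$ with
$0<|j|\,\|h\|\le\delta$. By \eqref{gap} there are at most $2\delta n$ of
these. Each has $|\beta(\chi_h^j)|\le1$, and $|\chi_h^j(g)-1|\le2\pi\delta$
because $g\in R$. Their contribution is at most
$4\pi\delta^2n=\pi/144<1/2$.
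\end{proof}

Next we construct the sets $B_i$ from a few points of $A$. For a lift $h$
on $Y$ and $U\subseteq Y$, write $h(U)=\sum_{y\in U}h(y)$.

\begin{lemma}\label{reserve}
Let $A\subseteq C_n^2$ satisfy $|A|\ge5n/4$ and $0\notin\Sigma_n(A)$. After
a translation of $A$, there are a set $Y\subseteq A$ and an integer $u$ with
\[
 0\in Y,\qquad |A\setminus Y|\le n/25,\qquad 24n/25\le u\le n,
\]
such that the basic lift $h$ on $Y$ is nonzero and $|h(U)-h(U')|<1$ for all
$u$-element subsets $U,U'$ of $Y$.
\end{lemma}
\begin{proof}
We make two extremal choices. First, among all cosets $C=a+K$ of all
subgroups $K\le C_n^2$, choose one that maximizes
\begin{equation}\label{firstchoice}
 |A\cap C|-\tau\log_2|C|.
\end{equation}
Comparison with the whole group gives
$|A\setminus C|\le\tau\log_2(n^2)\le\tau(L-2)$. Second, choose pairwise
disjoint, possibly empty sets $X_1,\ldots,X_L\subseteq A\cap C$ of even
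sizes $|X_i|=2k_i$ that maximize
\begin{equation}\label{secondchoice}
 \prod_{i=1}^L\frac{|\Sigma_{k_i}(X_i)|}{(1+\delta)^{k_i}}.
\end{equation}
Put $X=\bigcup_iX_i$, $k=\sum_ik_i$, $Y=(A\cap C)\setminus X$ and $u=n-k$.
Taking all the $X_i$ empty gives the value $1$ in \eqref{secondchoice}, so
\[
 2^{\delta k}\le(1+\delta)^k\le n^{2L}<2^{L^2}.
\]
Thus $|X|=2k<\tau$. The bounds on $|A\setminus Y|$ and $u$ now follow from
\eqref{budget}. In particular $|Y|\ge n$.

Translate $A$ and all the chosen sets so that $0\in Y$. Both choices remain
extremal, and now $C=K$. We have $\langle Y\rangle=K$. Otherwise, replacing
$C$ by $\langle Y\rangle$ would lose fewer than $\tau$ points of $A$ and
decrease $\log_2|C|$ by at least $1$, which would increase
\eqref{firstchoice}.

Let $B_i=\Sigma_{k_i}(X_i)\subseteq K$. For $y\in Y\setminus\{0\}$ we have
\[
 B_i\cup(B_i+y)\subseteq\Sigma_{k_i+1}(X_i\cup\{0,y\}).
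\]
Replacing $X_i$ by $X_i\cup\{0,y\}$ cannot increase \eqref{secondchoice},
so \eqref{invariant} holds. Lemma~\ref{bohr} gives $x_0\in K$ with
\[
 x_0+R\subseteq B_1+\cdots+B_L\subseteq\Sigma_k(X).
\]

Let $U\subseteq Y$ have $u=n-k$ elements. Since $0\notin\Sigma_n(A)$, we
have $-\sigma(U)\notin\Sigma_k(X)$, and hence
$-x_0-\sigma(U)\in K\setminus R$. This already shows that $h\ne0$, since
$R=K$ when $h=0$. Writing $\chi_h(-x_0)=e(\theta_0)$, it also shows that
$h(U)$ is at distance greater than $\|h\|$ from every point of
$\theta_0+\Z$. Exchanging one point of $U$ for another point of $Y$ changes
$h(U)$ by at most $2\|h\|$, so it cannot carry $h(U)$ across a point of
$\theta_0+\Z$. Any two $u$-element subsets of $Y$ are connected by such
exchanges. Therefore all the numbers $h(U)$ lie strictly between the same
two consecutive points of $\theta_0+\Z$.
\end{proof}

The bound on $h(U)-h(U')$ forces most values of $h$ to lie close to their
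median. This gives a nearly full row and also locates most of the other
points.

\begin{lemma}\label{dense}
Let $A\subseteq C_n^2$ satisfy $|A|\ge2n-2$ and $0\notin\Sigma_n(A)$. After
a translation and a change of basis,
\[
 |A_0|>0.9n\qquad\text{and}\qquad|A_1|+|A_{-1}|>0.8n.
\]
\end{lemma}
\begin{proof}
We first note that a coset of a subgroup $H$ with $|H|\le n^{3/2}$ contains
fewer than $5n/4$ points of $A$. Otherwise, apply Lemma~\ref{reserve} to
the points of $A$ in this coset. The resulting set contains $0$, so it lies
in $H$. It has at least $n$ points and a nonzero basic lift, contrary to
Lemma~\ref{rankone}.

Now apply Lemma~\ref{reserve} to $A$ itself. List the points of $Y$ as
$y_1,\ldots,y_N$ with $h(y_1)\le\cdots\le h(y_N)$. Put $v=\min(u,N-u)$, so
that $v\ge24n/25-2$. Let $Z$ consist of the first $v$ and the last $v$
points of the list, and let $c=h(y_v)$. Then $|Z|=2v\ge1.9n$. Take for $U$
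the last $u$ points and for $U'$ the first $u$ points. Their common points
cancel, and we obtain
\begin{equation}\label{median}
 \sum_{z\in Z}|h(z)-c|=h(U)-h(U')<1.
\end{equation}

Let $m$ be the order of $\chi_h$. We claim that $m=n$. By \eqref{gap} we
have $1/m\le\delta$, so $|\ker\chi_h|\le\delta n^2\le n^{3/2}$. The points
$z\in Z$ with $h(z)=c$ lie in one coset of $\ker\chi_h$, so there are fewer
than $5n/4$ of them. Every other point of $Z$ contributes at least $1/m$ to
\eqref{median}. Hence $m>1.9n-5n/4>n/2$, and $m\mid n$ gives the claim.

Extend $\chi_h$ to $C_n^2$. The extension has order $n$, so we may choose a
basis in which it is $(x,y)\mapsto e(y/n)$. After translation by $-y_v$,
the height of the point coming from $z\in Z$ is represented by the integer
$w(z)=n(h(z)-c)$. Let $p_j$ be the number of $z\in Z$ with $|w(z)|=j$.
By \eqref{median},
\[
 |Z|-p_0\le p_1+2(|Z|-p_0-p_1)\le\sum_{z\in Z}|w(z)|<n.
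\]
Thus $|A_0|\ge p_0>0.9n$. Since $p_0\le|A_0|\le n$, we also obtain
$|A_1|+|A_{-1}|\ge p_1>2|Z|-3n\ge0.8n$.
\end{proof}

\begin{remark}
Inequality \eqref{budget} says that $1200L^3\le\sqrt n$. With $x=\log_2n$
we have $L<2x+3$. The function $(2x+3)^32^{-x/2}$ decreases for $x\ge64$,
and $1200\cdot131^3<2.7\cdot10^9<2^{32}$. Hence \eqref{budget} holds for all
$n\ge2^{64}$.
\end{remark}

\section{The exact value and the extremal sets}\label{final}

A point of height $-d$ can be balanced by $d$ points of height $1$, and
together they occupy $d+1$ places in an $n$-point sum. This explains the
weights in the next lemma, which come from the proof of
\cite[Lemma~4.1]{wy}.

\begin{lemma}\label{weights}
Let $A\subseteq C_n^2$ satisfy $0\notin\Sigma_n(A)$, $|A_0|=n-r$ and
$|A_1|=q\ge2r+6$. For $1\le d\le q-2$, give each point of $A$ of height
$-d$ the weight $d+1$. Then the total weight of these points is at most $r$.
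\end{lemma}
\begin{proof}
Otherwise, choose a minimal set $W$ of these points whose weight $s$
exceeds $r$. If $W$ is a single point, then $s\le q-1$. If not, $W$ splits
into two parts of weight at most $r$ each, so $s\le2r$. In both cases
$r<s<q\le n$.

Put $j=s-|W|$, so that $0<j<q$ and the heights in $W$ add up to $-j$.
Adjoining to $W$ any $j$ points of height $1$ and any $n-s$ points of
height $0$ gives $n$ points whose heights add up to zero. We have
$0<n-s<|A_0|$, and $|A_0|>n/2$ because $2r<q\le n$. By Lemma~\ref{rowsums},
\[
 |\Sigma_{n-s}(A_0)|+|\Sigma_j(A_1)|>(n-r-3)+q/2\ge n.
\]
Hence $\Sigma_{n-s}(A_0)$ meets $x-\Sigma_j(A_1)$ for every $x\in C_n$.
The adjoined points of $A$ can therefore be chosen so that the first
coordinates also add up to zero, a contradiction.
\end{proof}

\begin{lemma}\label{tworows}
Let $n\ge2^{64}$ and let $A\subseteq C_n^2$ satisfy $|A|\ge2n-2$ and
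$0\notin\Sigma_n(A)$. After a translation and a change of basis the
following holds, with $r=n-|A_0|$ and $t=n-|A_1|$. The heights of the
points of $A$ outside $C_n\times\{0,1\}$ can be listed, once for each
point, as $-d_1,\ldots,-d_a$ and $1+d'_1,\ldots,1+d'_b$, where the $d_i$
and $d'_j$ are positive integers and
\begin{equation}\label{twoweights}
 \sum_{i=1}^a(d_i+1)\le r,\qquad\sum_{j=1}^b(d'_j+1)\le t.
\end{equation}
In particular,
\begin{equation}\label{size}
 |A|=2n-r-t+a+b\le2n-\lceil r/2\rceil-\lceil t/2\rceil.
\end{equation}
\end{lemma}
\begin{proof}
Take the coordinates of Lemma~\ref{dense}, so that $r<0.1n$. Changing the
sign of the height if necessary, we may assume that $|A_1|>0.4n\ge2r+6$.
Lemma~\ref{weights} then applies to $A$. It gives $|A_{-1}|\le r/2<0.05n$,
so in fact $|A_1|>0.75n$ and $t<0.25n$. Thus $|A_0|>0.9n\ge2t+6$, and
Lemma~\ref{weights} also applies to the image of $A$ under
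$(x,y)\mapsto(x,1-y)$, with $t$ in place of $r$. This map sends height
$1+d$ to height $-d$.

Every height other than $0$ and $1$ can be written as $-d$ or $1+d$ with
$1\le d\le n/2$. Fix one such expression for each height. Since
$n/2\le\min(|A_0|,|A_1|)-2$, the two applications of Lemma~\ref{weights}
give \eqref{twoweights}. Each summand there is at least $2$, so
$a\le\lfloor r/2\rfloor$ and $b\le\lfloor t/2\rfloor$. This proves
\eqref{size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The sum $\sigma(C_n)$ is $0$ for odd $n$ and $n/2$ for even $n$, so a full
row has sum zero exactly when $n$ is odd. Moreover, the only $n$-point
subsets of $C_n\times\{0,1\}$ whose heights add up to zero are its two
rows. Hence there is no $n$-point zero sum in $C_n\times\{0,1\}$ when $n$
is even, and none in $(C_n\setminus\{0\})\times\{0,1\}$ when $n$ is odd.
This gives Kemnitz's bound $\gconst(C_n^2)\ge2n+(-1)^n$.

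Conversely, let $|A|\ge2n-2$ and $0\notin\Sigma_n(A)$. Then $|A|\le2n$ by
\eqref{size}. If $n$ is odd, $A$ contains no full row, so $r,t\ge1$ and
\eqref{size} gives $|A|\le2n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inverse}]
Let $|A|=\gconst(C_n^2)-1$ and $0\notin\Sigma_n(A)$, and use the
coordinates of Lemma~\ref{tworows}. If $n$ is even, then $|A|=2n$, so
\eqref{size} forces $r=t=0$ and $A=C_n\times\{0,1\}$. We have just seen
that this set has no $n$-point zero sum.

Let $n$ be odd, so that $|A|=2n-2$ and $r,t\ge1$. Then equality holds in
\eqref{size}, with $r,t\in\{1,2\}$, $a=r-1$ and $b=t-1$. Put
$P=C_n\setminus A_0$ and $Q=C_n\setminus A_1$. By \eqref{twoweights}, the
points of $A$ outside $C_n\times\{0,1\}$ are one point $(u,-1)$ if $|P|=2$
and one point $(v,2)$ if $|Q|=2$.

It remains to decide which sets of this shape have an $n$-point zero sum.
Consider $n$ points of such a set whose heights add up to zero. They include
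at least one of $(u,-1)$ and $(v,2)$, since no row is full. They do not
include both, since $n-1$ further points of height $1$ would be needed. If
they include only $(u,-1)$, the others are one point of height $1$ and all
$n-2$ points of height $0$. As $\sigma(A_0)=-\sigma(P)$, a zero sum of this
kind exists exactly when $\sigma(P)-u\in A_1$. Symmetrically, a zero sum
through $(v,2)$ exists exactly when $\sigma(Q)-v\in A_0$. Excluding both
possibilities gives precisely the conditions in the theorem.
\end{proof}

\end{document}
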